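\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Pk}{\mathbb P}
\newcommand{\dbar}{\bar\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hk}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\Ok}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Z}{\mathcal Z}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{preremark}{Remark}
\newtheorem{preex}{Example}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}
\numberwithin{equation}{section}

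\title[Uniform solution formulas on projective schemes]
{Uniform solution formulas for the $\dbar$-equation on projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a subscheme of $\Pk^N$ and let $L=\Ok(1)|_X$. When $X$ is irreducible and
of pure dimension, Andersson has solved the $\dbar$-equation for $(0,q)$-forms with
values in $L^s$, $s\ge\reg X-1-q$, by integral formulas. For arbitrary $X$ we construct
solution operators in the same range that gain the optimal factor $s^{-1/2}$, have
Gaussian decay, and lose a fixed number of derivatives. From the Gotzmann bound on,
the constants depend only on $N$ and the Hilbert polynomial of $X$. For each twist we
determine the compact subsets of the Hilbert scheme on which the estimates are uniform.
The estimates concern smooth forms modulo the ideal of $X$, and we show that they fail
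if one only assumes that the pull-back to $X_{reg}$ is closed. We also obtain
Andersson's theorem without irreducibility and for all twists.
\end{abstract}

\maketitle

\section{Introduction}

Integral formulas for the $\dbar$-equation are known on projective space, \cite{G},
on projective complete intersections, \cite{HP}, and, by work of Andersson, \cite{A},
on every projective variety of pure dimension. Each such formula is attached to one
variety and one line bundle. In this paper we find solution operators that remain
under control when the line bundle becomes very positive and the variety degenerates
in an arbitrary way.

\smallskip
Let $i\colon X\to\Pk^N$ be a non-empty proper closed subscheme with ideal sheaf $\J_X$,
let $L=i^*\Ok(1)$, and let $\reg X$ be the Castelnuovo--Mumford regularity of $\J_X$.
Then
\begin{equation}\label{van}
H^q(X,L^s)=0,\qquad q\ge1,\quad s\ge\reg X-1-q.
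\end{equation}
If $X$ has pure dimension, $\Ok_X$ has a fine resolution by sheaves $\A_X^q$ of
currents, \cite{AS,AL}. The main result in \cite{A}, Theorem~1.1 there, realizes
\eqref{van} by an integral operator $\A^q(X,L^s)\to\A^{q-1}(X,L^s)$, provided that $X$
is also irreducible. It gives no bound for this operator in terms of $s$ or $X$.

For estimates we use smooth forms modulo $\J_X$, which make sense for any $X$. Write
$\phi\equiv\psi$ if the coefficients of $\phi-\psi$ are in the ideal $\J_X\E$ that
$\J_X$ generates in the sheaf $\E$ of smooth functions, and let
$$
\Z^q(X,s)=\{\phi\in\E^{0,q}(\Pk^N,\Ok(s));\ \dbar\phi\equiv0\}.
$$
By a theorem of Malgrange, $H^q(X,L^s)$ is the quotient of $\Z^q(X,s)$ by the forms
$\phi\equiv\dbar u$, $u$ smooth; we call these \emph{exact modulo} $\J_X$. The same
closedness condition occurs in \cite{HP}. If $X$ is a manifold, every smooth
$\dbar$-closed form on $X$ is the pull-back of a form in $\Z^q(X,s)$.

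We use the Fubini--Study metrics and their connections $\nabla$, and measure forms on
the natural length scale $s^{-1/2}$ by
\begin{equation}\label{norm}
|\phi|_k(x)=\sum_{j=0}^k\sigma^{-j/2}|\nabla^j\phi(x)|,\qquad \sigma=\max(s,1).
\end{equation}
Let $\reg P$ be the largest regularity of a subscheme of $\Pk^N$ with Hilbert
polynomial $P$. It is bounded by the Gotzmann number of $P$, \cite{Go}.

\begin{thm}\label{main}
Let $X$ be any subscheme of $\Pk^N$ with Hilbert polynomial $P$, let $1\le q\le N$, and
assume that $s\ge\reg X-1-q$. There is a linear operator
$\K\colon\Z^q(X,s)\to\E^{0,q-1}(\Pk^N,\Ok(s))$ such that $\dbar\K\phi\equiv\phi$ and
\begin{equation}\label{est}
|\K\phi|_k(x)\le\frac{C_k}{\sqrt\sigma}\,
\sup_{y\in\Pk^N}e^{-c\sigma\dist(x,y)^2}|\phi|_{k+M}(y),\qquad x\in\Pk^N,\ k\ge0.
\end{equation}
Here $M$ and $c>0$ depend only on $N$ and $P$, and $C_k$ is independent of $s$. If
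$s\ge\reg P-1-q$, then $C_k$ depends only on $N$, $P$ and $k$.
\end{thm}

Thus $X$ may be reducible and non-reduced, with embedded components and components of
different dimensions. By the Sobolev inequality and Schur's test, \eqref{est} implies
the corresponding $L^p$-estimates, $1\le p\le\infty$, with $M+2N$ in place of $M$. The
operator is given by formula \eqref{formula} below.

Theorem~\ref{main} follows from a result that describes exactly when uniform estimates
hold. Let
$$
\chi_q(X,s)=\sum_{j\ge q}(-1)^{j-q}\dim H^j(X,L^s).
$$

\begin{thm}\label{crit}
Let $\Hk$ be a compact subset, in the classical topology, of the Hilbert scheme of
subschemes of $\Pk^N$ with Hilbert polynomial $P$. Let $1\le q\le N$ and $s\ge s_0$,
where $s_0$ is any fixed integer.

\smallskip
\noindent(i) If $\chi_q(\cdot,s)$ is locally constant on $\Hk$, then for each
$X\in\Hk$ there is a linear operator $\K$ on $\Z^q(X,s)$ that satisfies \eqref{est},
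and $\dbar\K\phi\equiv\phi$ whenever $\phi$ is exact modulo $\J_X$. The numbers $M,c$
depend only on $N,P$, and $C_k$ depends only on $\Hk,s_0,k$.

\smallskip
\noindent(ii) Otherwise there are $X_\nu\in\Hk$ and $\Ok(s)$-valued $(0,q)$-forms
$\phi^\nu$, exact modulo $\J_{X_\nu}$ and convergent in $C^\infty$, such that no
sequence of solutions to $\dbar u^\nu\equiv\phi^\nu$ is bounded in $C^\infty$.
\end{thm}

We prove this for quotients of $\Ok^r$, and hence, after a twist, for all coherent
sheaves. The case $q=0$ gives a uniform extension theorem, Corollary~\ref{ext}. By
combining $\K$ with the Koppelman formulas in \cite{A} we also remove the hypotheses on
irreducibility and regularity from Andersson's theorem.

\begin{thm}\label{Athm}
Let $X\subset\Pk^N$ have pure dimension, let $q\ge1$, and let $s$ be any integer. There
is an integral operator $\K_X\colon\A^q(X,L^s)\to\A^{q-1}(X,L^s)$ such that
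$\dbar\K_X\phi=\phi$ for all $\dbar$-exact $\phi$. In particular this holds for all
$\dbar$-closed $\phi$ if $H^q(X,L^s)=0$.
\end{thm}

The examples in Section~\ref{exsec} show that the factor $\sigma^{-1/2}$ is optimal for
every $X$ with $\dim X\ge q$, that $M$ must grow with the degree, and that the lower
bound on $s$ is needed. They also explain our choice of complex. If one only assumes
that $i^*\phi$ is $\dbar$-closed on $X_{reg}$, then the estimate is not uniform even
among smooth plane quintics, and on a fixed surface the loss can be any prescribed
power of $s$.

\smallskip
On a fixed manifold the gain $s^{-1/2}$ for large $s$ is classical, but the usual proof
depends on a curvature bound, which is lost when $X$ degenerates. Sharp asymptotics for
extension from a fixed submanifold are due to Finski, \cite{F}; see \cite{R} for
earlier subexponential bounds. Norm estimates for $\dbar$ on a fixed non-reduced space
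with smooth reduction are found in \cite{AL2}.

The work closest to ours in method is that of Ding, Fang and Tang, \cite{DFT}. For a
fixed ideal they prove an $L^2$-estimate for division of holomorphic sections that is
uniform in large degrees. The resolution by complete spaces of sections, the norms
obtained by sampling on balls of radius about $s^{-1/2}$, and the use of compactness of
Quot schemes to control the rescalings all appear in their paper. For the
$\dbar$-equation on $X$ one needs in addition to divide \emph{smooth} forms, uniformly
on the Quot scheme, and this takes up most of our proof. For a fixed analytic matrix,
smooth division goes back to Malgrange, \cite{Mal}, and linear division to Bierstone
and Schwarz, \cite{BS}. Solving a chain of $\dbar$-equations along a resolution is a
standard device, cf.\ \cite{Ho} and \cite[Section~6]{AW}.

\smallskip
In Section~\ref{pnsec} we estimate the integral operators on $\Pk^N$, and
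Section~\ref{prel} contains the algebraic facts that we need. In Sections~\ref{ressec}
and~\ref{divsec} we construct uniformly bounded residues and division formulas. The
theorems are proved in Section~\ref{glob}.

\begin{remark}
The operator in Theorem~\ref{main} acts on ambient representatives, and we do not claim
that it preserves $\J_X\E$. The operator in Theorem~\ref{Athm} is intrinsic. The
constants $C_k$ come from compactness and are not effective. We do not know whether the
loss of derivatives can be avoided when $k$ is large compared to $P$.
\end{remark}

\section{Integral operators on $\Pk^N$}\label{pnsec}

Fix $A\ge1$. We consider real $\sigma\ge1$ and integers $\ell$ with
$|\ell-\sigma|\le A$. Constants may depend on $A$ but not on $\sigma$ or $\ell$. The
distance is normalized by $\cos\dist(x,y)=|x\cdot\bar y|/|x||y|$, and we let
$$
\tau(x,y)=1+\sqrt\sigma\dist(x,y).
$$
A \emph{tempered norm} on a finite-dimensional vector space $V$ is a family of
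Hermitian norms $|\cdot|_x$, $x\in\Pk^N$, such that $|v|_x\le A\tau(x,y)^A|v|_y$. For
forms with values in $V\otimes\Ok(\ell)$ we define $|\phi|_k(x)$ by the sum in
\eqref{norm}, using the trivial connection on $V$ and the norm $|\cdot|_x$.

For each $x$ choose a unitary matrix $g_x$ that maps $[1:0:\dots:0]$ to $x$, and let
$\Gamma_x=g_x\operatorname{diag}(1,\sigma^{-1/2},\dots,\sigma^{-1/2})$. The last $N$
entries in the first column of $g_y^{-1}g_x$ form a vector of length $\sin\dist(x,y)$,
and so
\begin{equation}\label{gamma}
\|\Gamma_y^{-1}\Gamma_x\|\le C\tau(x,y).
\end{equation}
By the \emph{chart at $x$} we mean $\C^N\ni w\mapsto[\Gamma_x(1,w)]$. In this chart a
section of $\Ok(\ell)$, i.e., an $\ell$-homogeneous function $f$, is represented by
$f(\Gamma_x(1,w))$. The fiber metric is $(1+|w|^2/\sigma)^{-\ell}$, and $\sigma$ times
the Fubini--Study metric has potential $\sigma\log(1+|w|^2/\sigma)$. For $|w|\le2$
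these metrics and their inverses are uniformly bounded with all their derivatives. On
this ball, therefore, $|\phi|_k$ is comparable to the sum of the $|\cdot|_x$-norms of
the derivatives of order $\le k$ of the coefficients of $\phi$ with respect to the
forms $\sigma^{-q/2}d\bar w_I$.

We say that a family of linear operators $T$ has \emph{order} $\mu$ if there are $M$,
$c>0$ and $C_k$, the same for the whole family, such that
$$
|T\phi|_k(x)\le C_k\sigma^{\mu/2}\sup_ye^{-c\sigma\dist(x,y)^2}|\phi|_{k+M}(y),
\qquad k\ge0.
$$
For instance, $\dbar$ has order $1$. Under composition the orders add and so do the
numbers $M$. By the triangle inequality one can take half of the smaller $c$ as the
new $c$.

\begin{prop}\label{kop}
There are integral operators $K$ on smooth $V\otimes\Ok(\ell)$-valued forms such that
$\dbar K\phi=\phi$ for each $\dbar$-exact $(0,q)$-form $\phi$, $q\ge1$. With respect to
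any tempered norm they have order $-1$, with $M=0$ and $c=1/4$.
\end{prop}

\begin{proof}
We use the Koppelman formulas from \cite{G} and \cite[Section~2]{A}. Let
$$
\alpha=\frac{z\cdot\bar\zeta}{|\zeta|^2}
-\dbar\frac{\bar\zeta\cdot d\zeta}{2\pi i|\zeta|^2},\qquad
b=\frac1{2\pi i}\,
\frac{|\zeta|^2\bar z\cdot d\zeta-(\bar z\cdot\zeta)\bar\zeta\cdot d\zeta}
{|\zeta|^2|z|^2-|\bar\zeta\cdot z|^2},
$$
and $B=\sum_{j=1}^Nb\wedge(\dbar b)^{j-1}$. For $\ell\ge-N$ the kernel of $K$ is, up to
sign, the component $(\alpha^{\ell+N}\wedge B)_N$ of degree $N$ in $d\zeta$. For
$\ell<-N$ one replaces $\alpha^{\ell+N}$ by $\beta^{-\ell-N}$, where $\beta$ is the
smooth weight for $\Ok(-1)$ in \cite[Section~2]{A}. It is shown there that
$\dbar K\phi=\phi$ for exact $\phi$. The forms $\alpha,\beta,b$ are unitarily
invariant, so $K$ commutes with the action of $U(N+1)$.

Let $\delta=\dist(\zeta,z)$. The $j$th term of $B$ is $O(\delta^{1-2j})$. The first
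term of $\alpha$ has norm $\cos\delta\le e^{-\delta^2/2}$, and the second one is
bounded. By the binomial theorem the kernel is thus bounded by
\begin{equation}\label{kernel}
C\sum_{j=1}^N\sigma^{N-j}\delta^{1-2j}e^{-\sigma\delta^2/2}
\end{equation}
if $\ell\ge0$. The same bound holds for $\ell<0$, since $\sigma$ and $\ell$ are then
bounded. For each $n$, the integral over $\Pk^N$ of \eqref{kernel} times
$\tau^ne^{\sigma\delta^2/4}$ is $O(\sigma^{-1/2})$. This gives the case $k=0$.

Now fix $x$, and take an orthonormal real basis $\xi_1,\dots,\xi_{2N}$ for the
skew-Hermitian matrices that map the line $x$ and its orthogonal complement into each
other. The infinitesimal action of $\xi_j$ on $\Ok(\ell)$-valued forms is
$\nabla_{Y_j}+\ell f_j+\Theta_j$. Here the vector field $Y_j$, the function
$f_j=\pm\,\xi_jz\cdot\bar z/|z|^2$ and the endomorphism $\Theta_j$ are smooth and
independent of $\ell$. Moreover, $f_j(x)=0$, and the $Y_j(x)$ form a basis for the
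tangent space. Let $T_j$ be $\sigma^{-1/2}$ times this operator. Its term of order zero
is $O(\tau(x,\cdot))$, and the derivatives of order $n\ge1$ of that term are
$O(\sigma^{n/2})$. If $T$ runs over the products of at most $k$ of the $T_j$, we
therefore have
$$
|T\phi(y)|_x\le C\tau(x,y)^{k+A}|\phi|_k(y),\qquad
|u|_k(x)\le C\sum_T|Tu(x)|_x .
$$
Since $TK\phi=KT\phi$, the general case follows from \eqref{kernel} as before.
\end{proof}

\section{Some preliminaries}\label{prel}

Let $\J\subset\Ok^r$ be a coherent subsheaf on $\Pk^N$ and let $\F=\Ok^r/\J$. We
identify coherent algebraic sheaves with their analytifications, and from now on
$\equiv$ means congruence modulo $\J\E$. The sheaf $\E$ is flat over $\Ok$,
\cite[Ch.~VI]{Mal}. It follows that $\E^{0,*}\otimes_\Ok\F$ is a fine resolution of
$\F$, and that an exact sequence of coherent sheaves induces an exact sequence of
spaces of global smooth forms.

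Let $S_d$ be the space of homogeneous polynomials of degree $d$, with the $L^2$-norm on
the unit sphere. By setting $z_0=1$ we also regard its elements as polynomials of
degree $\le d$ in $w\in\C^N$. Let $J_d=H^0(\J(d))\subset S_d^r$.

The sheaves $\J$ for which $\F$ has a given Hilbert polynomial are the points of the
Quot scheme $Q$. We need the following facts, see, e.g., \cite{N}. The scheme $Q$ is
projective, hence compact, and the universal quotient on $\Pk^N\times Q$ is flat over
$Q$. The groups $GL_{N+1}$ and $GL_r$ act on $Q$. There is an $m\ge1$ such that every
$\J\in Q$ is $m$-regular. For $d\ge m$ the spaces $J_d$ then form a subbundle of
$Q\times S_d^r$, the multiplication $J_m\otimes S_{d-m}\to J_d$ is surjective, and $J_m$
generates $\J(m)$.

Our first lemma says that sections in a flat family are detected by quotients of
bounded length, in a way that is stable under deformation. The proof is a simple
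instance of the d\'evissage of Raynaud and Gruson, \cite{RG}.

\begin{lma}\label{dev}
Let $T$ be a scheme of finite type over $\C$ and let $\F$ be a coherent sheaf on
$\Pk^n\times T$, flat over $T$. There is an integer $\kappa\ge1$ with the following
property. Given a closed point $t_1$, an integer $d$ and $0\ne h\in H^0(\F_{t_1}(d))$,
there are linear functionals $\lambda_t$ on $H^0(\F_t(d))$, for the closed points $t$
in a neighborhood $U$ of $t_1$, such that

\smallskip
\noindent(a) $\lambda_{t_1}(h)\ne0$,

\noindent(b) $t\mapsto\lambda_t(f_t)$ is continuous for each section $f$ of $\F(d)$
over $\Pk^n\times U$,

\noindent(c) $\lambda_t$ factors through the sections of a quotient of $\F_t(d)$ of
length $\le\kappa$.
\end{lma}

\begin{proof}
Since $T$ is quasi-compact, we may replace it by any Zariski neighborhood of a given
point $t_0$. We use induction over $n$. If $n=0$, then $\F$ is locally free and
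$\kappa=1$ will do.

First assume that some point $o$ is outside the support of $\F_{t_0}$. After shrinking
$T$, the support of $\F$ does not meet $\{o\}\times T$, and the projection $\pi$ from
$o$ is finite on it. Thus $\G=\pi_*\F$ is coherent on $\Pk^{n-1}\times T$ and flat over
$T$, and $\G_t(d)=\pi_*(\F_t(d))$. We take the functionals that the induction
hypothesis provides for $\G$, with length bound $\kappa'$. Only (c) must be checked.
Let $\I$ be the annihilator of the quotient of $\G_t(d)$ through which $\lambda_t$
factors. It has colength at most $(\kappa')^2$. If all stalks of $\G$ can be generated
by $g$ elements, then $\pi_*(\F_t/\I\F_t)=\G_t/\I\G_t$ has length at most
$g(\kappa')^2$. Since $\lambda_t$ factors through $(\F_t/\I\F_t)(d)$, we can take
$\kappa=g(\kappa')^2$.

In the general case let $\rho$ be the generic rank of $\F_{t_0}$. We may assume that
$T$ is affine, so that $\F(e)$ is globally generated for large $e$. Choose
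$\iota\colon\Ok(-e)^\rho\to\F$ such that $\iota_{t_0}$ is generically bijective. Then
$\iota_{t_0}$ is injective. By \cite[Theorem~22.5]{Mat}, along the fiber over $t_0$ the
map $\iota$ is injective and its cokernel $\F'$ is flat over $T$. Both conditions are
open, \cite[Theorem~24.3]{Mat}, so after shrinking $T$ they hold everywhere. Hence
$$
0\to\Ok(-e)^\rho\to\F_t\to\F'_t\to0
$$
is exact for all $t$. The first case applies to $\F'$, and we may assume that no
$\F'_t$ has full support. If $h$ has non-zero image in $H^0(\F'_{t_1}(d))$, we use the
functionals for $\F'$. If not, $h=\iota_{t_1}h'$, where $h'$ is a non-zero tuple of
polynomials. Take $x\notin\supp\F'_{t_1}$ with $h'(x)\ne0$. Then $\iota$ is an
isomorphism near $(x,t_1)$, and we let $\lambda_t(f)$ be a suitable coordinate of
$(\iota_t^{-1}f)(x)$. This functional factors through a quotient of length one.
\end{proof}

In the next two sections $Q$ and $m$ are fixed, $\kappa$ is the integer that
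Lemma~\ref{dev} gives for the universal quotient, and $M_0=2\kappa N$. No constant will
depend on the point $\J\in Q$.

\section{Uniformly bounded residues}\label{ressec}

The residue current $\dbar(1/f)$ does not stay bounded when zeros of $f$ collide. For
instance, if $f=w^3-\epsilon^3$, $\epsilon>0$, then $\sum_{f(w)=0}\bar w/f'(w)=1/\epsilon$.
We therefore use a substitute, which need not be annihilated by $\bar f$.

\begin{lma}\label{res}
Let $f$ be a monic polynomial of degree $\kappa$ in one variable with zeros in
$|w|\le R$, and let $\Delta=\{|w|\le R+1\}$. There is a distribution $\mu_f$ with
compact support such that $f\mu_f=0$,
$$
|\mu_f(\phi)|\le C_{\kappa,R}\|\phi\|_{C^{2\kappa}(\Delta)},\qquad
\mu_f(h)=\frac1{2\pi i}\int_{\partial\Delta}\frac{h\,dw}f\quad\text{for }h\in\C[w].
$$
\end{lma}

\begin{proof}
For $|c|\le R$, $n\ge2$ and $\phi\in C^n(\Delta)$, let
$$
\delta_c^n\phi=\frac1{w-c}\Big(\phi-\sum_{j<n}
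\frac{\partial^j\phi}{\partial\bar w^j}(c)\frac{(\bar w-\bar c)^j}{j!}\Big).
$$
By Taylor's formula the bracket is the sum of a polynomial in $w,\bar w$ that is
divisible by $w-c$ and a remainder whose derivatives of order $j\le n$ are
$O(|w-c|^{n-j})$. Hence $\delta_c^n\colon C^n(\Delta)\to C^{n-2}(\Delta)$ is bounded,
uniformly in $c$. For smooth $\eta$ we have $\delta^n_c((w-c)\eta)=\eta$, and on $\C[w]$
the operator is the ordinary difference quotient. If $c_1,\dots,c_\kappa$ are the zeros
of $f$, put
$$
\mu_f(\phi)=\big(\delta^4_{c_{\kappa-1}}\cdots\delta^{2\kappa-2}_{c_2}
\delta^{2\kappa}_{c_1}\phi\big)(c_\kappa).
$$
Then $\mu_f(f\eta)=0$, and $\mu_f(h)$ is the divided difference of $h$ at
$c_1,\dots,c_\kappa$, which is equal to the integral.
\end{proof}

\begin{lma}\label{fin}
Let $I\subset\C[w]^r$, $w\in\C^N$, be a submodule such that $\C[w]^r/I$ has dimension
at most $\kappa$ and support in $\{\max|w_j|\le R\}$. Let $\lambda$ be a functional on
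$\C[w]^r$ that vanishes on $I$, and let $\|\lambda\|$ be the norm of its restriction to
the polynomials of degree $\le\kappa N$. Then
$$
|\lambda(h)|\le C_R\|\lambda\|\,\|h-\phi\|_{C^{M_0}(\Delta^N)},\qquad
h\in\C[w]^r,\quad \phi\in I\E.
$$
\end{lma}

\begin{proof}
By the Cayley--Hamilton theorem there are polynomials $f_j(w_j)$ as in Lemma~\ref{res}
that annihilate $\C[w]^r/I$. Let $\mu=\mu_{f_1}\otimes\dots\otimes\mu_{f_N}$. Consider
the bilinear form $(g,h)\mapsto\mu(gh)$ on $\C[w]/(f_1,\dots,f_N)$, in the basis
$w^\gamma$, $\gamma_j<\kappa$. Its matrix has bounded entries. The determinant is
$\pm1$, since $\mu_{f_j}(w_j^n)$ is $0$ for $n<\kappa-1$ and $1$ for $n=\kappa-1$.
Thus $\lambda(h)=\mu(g\cdot h)$ for some $g\in\C[w]^r$ of degree $\le\kappa N$ with
coefficients $O(\|\lambda\|)$.

If $v\in I$, then $\mu(p\,g\cdot v)=\lambda(pv)=0$ for all $p\in\C[w]$, and so
$g\cdot v\in(f_1,\dots,f_N)$. Since $f_j\mu=0$, we get $\mu(g\cdot\phi)=0$ for
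$\phi\in I\E$. Hence $\lambda(h)=\mu(g\cdot(h-\phi))$, and the estimate follows from
Lemma~\ref{res}.
\end{proof}

\begin{prop}\label{closed}
For each $d\ge\max(m,M_0)$ there is a constant $C_d$ such that
$$
\inf_{v\in J_d}\|h-v\|\le C_d\|h-\phi\|_{C^{M_0}(\Pk^N)}
$$
for all $\J\in Q$, all $h\in S_d^r$, and all smooth sections $\phi$ of $\Ok(d)^r$ that
belong to $\J\E$.
\end{prop}

\begin{proof}
We may subtract the same element of $J_d$ from $h$ and $\phi$. If the statement is
false, we therefore find $\J^\nu\in Q$, unit vectors $h_\nu\perp J^\nu_d$ and
$\phi_\nu\in\J^\nu\E$ such that $h_\nu-\phi_\nu\to0$ in $C^{M_0}$. Along a subsequence
$\J^\nu\to\J$ and $h_\nu\to h$, where $h$ is a unit vector orthogonal to $J_d$. Apply
Lemma~\ref{dev} to the image of $h$ in $H^0(\F(d))$. For large $\nu$ we get functionals
$\lambda_\nu$ on $S_d^r$ that converge to a functional $\lambda$ with $\lambda(h)\ne0$.
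Each $\lambda_\nu$ factors through a quotient of $(\Ok^r/\J^\nu)(d)$ of length
$\le\kappa$.

After passing to a further subsequence and making a unitary change of coordinates, we
may assume that the supports of these quotients lie in a fixed polydisc in
$\{z_0=1\}$. The quotients then have the form $\C[w]^r/I_\nu$, and
$\phi_\nu\in I_\nu\E$ on $\C^N$. The norms $\|\lambda_\nu\|$ are bounded since
$d\ge\kappa N$. By Lemma~\ref{fin}, $\lambda_\nu(h_\nu)\to0$, which is a contradiction.
\end{proof}

\section{Division formulas}\label{divsec}

We first work in $\C^N$, where $\|\cdot\|_k$ denotes the $C^k$-norm. Let $W_d$ be the
span of the functions $v(w)\bar w^\beta$ with $v\in J_d$ and $|\beta|\le d$. These
spaces increase with $d$. A substitution $w\mapsto x+\epsilon w$ takes $\J$ to another
point in $Q$, and it takes $J_d$ and $W_d$ to the corresponding spaces for that point.
Uniformity on $Q$ therefore gives estimates on all scales.

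\begin{lma}\label{approx}
Let $k\ge1$ and $d\ge\max(m,k+2M_0)$. If $\phi\in\J\E$ has compact support in $\C^N$
and $B$ is a ball of radius $\epsilon\le1$, there is a $p\in W_d$ such that
$$
\sup_B|\phi-p|\le C_k\epsilon^k\|\phi\|_{k+M_0}.
$$
\end{lma}

\begin{proof}
We may take $d=\max(m,k+2M_0)$. After a substitution as above it is enough to prove that
if $B$ is the unit ball and the derivatives of $\phi$ of orders $k,\dots,k+M_0$ are
bounded by $1$, then $\sup_B|\phi-p|\le C_k$ for some $p\in W_d$.

Let $T=\sum_{|\beta|<k}h_\beta(w)\bar w^\beta$ be the Taylor polynomial of $\phi$ of
degree $k-1$ at $0$, with $h_\beta$ holomorphic, and let
$$
L_\beta=\frac1{\beta!}\sum_{|\gamma|<k-|\beta|}\frac{(-\bar w)^\gamma}{\gamma!}
\Big(\frac{\partial}{\partial\bar w}\Big)^{\beta+\gamma}.
$$
Taylor's formula in the variable $\bar w$ shows that $L_\beta T=h_\beta$. Moreover,
$L_\beta\phi$ is in $\J\E$ and has compact support. For $j\le k+M_0$, the derivatives of
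$T-\phi$ of order $j$ are $O((1+|w|)^{\max(k-j,0)})$. Therefore the derivatives of
order $\le M_0$ of
$$
h_\beta-L_\beta\phi=L_\beta(T-\phi)
$$
are $O((1+|w|)^k)$.

Regard this function as a smooth section of $\Ok(d)^r$ on $\Pk^N$. Consider a bounded
part of another standard chart, say with coordinates $y_0=1/w_1$ and $y_j=w_j/w_1$,
$j\ge2$. There the section is represented by $y_0^d$ times the function. We have
$1+|w|\le C/|y_0|$, and each $y$-derivative costs at most a factor $C|y_0|^{-2}$. Since
$d\ge k+2M_0$, the section is bounded in $C^{M_0}(\Pk^N)$. By
Proposition~\ref{closed} there are $v_\beta\in J_d$ with $\|h_\beta-v_\beta\|\le C_k$,
and we take $p=\sum v_\beta\bar w^\beta$.
\end{proof}

Let $a(w)\colon J_m\to\C^r$ be evaluation at $w$, and let $M_1=M_0+m+2$.

\begin{prop}\label{div}
For each $\J\in Q$ there is a linear operator $D$ that takes $\phi\in\J\E$ with support
in $\{|w|<1\}$ to a smooth $J_m$-valued function with support in $\{|w|<2\}$, such that
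$$
aD\phi=\phi,\qquad \|D\phi\|_k\le C_k\|\phi\|_{k+M_1},\quad k\ge0.
$$
\end{prop}

\begin{proof}
Let $\|\cdot\|_B$ be the $L^2$-norm with respect to normalized volume on a ball $B$. We
claim that if $d\ge m$ and $B$ has radius $\epsilon\le1$ and center $x$, $|x|\le3$, then
there is a linear map $\Lambda_{B,d}$ from $W_d$ to the $J_m$-valued polynomials in
$w,\bar w$ such that
\begin{equation}\label{lambda}
a\Lambda_{B,d}\,p=p,\qquad
\sup_B|\nabla^k\Lambda_{B,d}\,p|\le C'_d\,\epsilon^{-m-k}\|p\|_B,\quad k\ge0.
\end{equation}
For the unit ball we apply the minimal right inverse of $J_m\otimes S_{d-m}\to J_d$ to
the coefficient of each $\bar w^\beta$. This inverse is uniformly bounded, since we have
a surjection of vector bundles over the compact space $Q$. The constant can be taken
independent of $k$ because the polynomials have degree at most $2d$. The general case
follows by the substitution $w\mapsto x+\epsilon w$, whose inverse increases the norm on
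$S_m^r$ by at most a factor $C\epsilon^{-m}$.

Choose integers $m=d_0\le d_1\le\cdots$ that tend to infinity so slowly that
$C'_{d_j}\le2^jC'_m$. Take a test function $\chi$ with support in $\{|w|<1/4\}$ and a
lattice in $\C^N$ such that $\sum_\nu\chi(w-\nu)=1$, where $\nu$ runs over the lattice.
For $j\ge-1$ let $\chi_{j\nu}(w)=\chi(2^jw-\nu)$, and let $B_{j\nu}$ be the ball with
center $2^{-j}\nu$ and radius $2^{-j}$. Notice that $B_{j\nu}\subset B_{j-1,\nu'}$ unless
$\chi_{j\nu}\chi_{j-1,\nu'}=0$.

For $j\ge0$ let $p_{j\nu}$ be the orthogonal projection of $\phi$ onto $W_{d_j}$ in
$L^2(B_{j\nu})$, and let $p_{-1,\nu}=0$. For each $n\ge1$,
\begin{equation}\label{jackson}
\|\phi-p_{j\nu}\|_{B_{j\nu}}\le C_n2^{-jn}\|\phi\|_{n+M_0}.
\end{equation}
Indeed, this follows from Lemma~\ref{approx} when $d_j\ge n+2M_0$, and for the finitely
many other $j$ the left hand side is at most $\|\phi\|_0$. Let $\theta$ be a test
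function in $\{|w|<2\}$ that is $1$ on the unit ball, and define
\begin{equation}\label{series}
D\phi=\theta\sum_{j\ge0}\sum_{\nu,\nu'}\chi_{j\nu}\,\chi_{j-1,\nu'}\,
\Lambda_{B_{j\nu},d_j}(p_{j\nu}-p_{j-1,\nu'}).
\end{equation}
For fixed $j$ the supports have bounded overlap. By \eqref{lambda}, and \eqref{jackson}
with $n=k+m+2$, the $j$th term has $C^k$-norm at most
$$
C_k2^j2^{j(m+k)}2^{-jn}\|\phi\|_{n+M_0}=C_k2^{-j}\|\phi\|_{k+M_1}.
$$
So the series converges in $C^\infty$ and the estimate holds. When $a$ is applied, the
sum telescopes. Its $j$th partial sum is $\theta\sum_\nu\chi_{j\nu}p_{j\nu}$, which tends
to $\theta\phi=\phi$ in $L^2$ by \eqref{jackson}.
\end{proof}

Each term in \eqref{series} is an integral operator with a smooth kernel, obtained by
linear algebra from the spaces $J_d$.

We now return to the setting of Section~\ref{pnsec}. Let $V$ be an $r$-dimensional space
with a tempered norm, and let $\J\subset V\otimes\Ok$ belong to $Q$; this condition does
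not depend on the choice of basis. On $V'=H^0(\J(m))$ we introduce the norms
\begin{equation}\label{sample}
|v|_x^2=\int_{|z|=1}|v(\Gamma_xz)|_x^2\,dS(z),
\end{equation}
cf.\ the sampled metrics in \cite{DFT}. Let
$a\colon V'\otimes\Ok(\ell-m)\to V\otimes\Ok(\ell)$ be the evaluation map.

\begin{prop}\label{scdiv}
The norm \eqref{sample} is tempered, with a constant that depends only on $A$ and $Q$.
The map $a$ has order $0$, with $M=0$. On smooth $V\otimes\Ok(\ell)$-valued forms in
$\J\E$ it has a linear right inverse $D$ of order $0$, with $M=M_1$. In both cases one
can take $c=1/4$.
\end{prop}

\begin{proof}
The $L^2$-norm and the supremum norm on the sphere are equivalent on $S_m^r$. By
homogeneity and \eqref{gamma}, therefore, $|v|_x\le C\tau(x,y)^{m+A}|v|_y$.

In the chart at $x$, and in a $|\cdot|_x$-orthonormal basis for $V$, the sheaf $\J$
becomes another point in $Q$. The map $v\mapsto v\circ\Gamma_x$ is an isometry from
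$(V',|\cdot|_x)$ onto the space $J_m$ for that point, and $a$ becomes $a(w)$. It follows
that $|a\eta|_k(x)\le C_k|\eta|_k(x)$.

Choose points $x_\nu$ and a partition of unity $\chi_\nu$ such that
$|\chi_\nu|_k\le C_k$, the function $\chi_\nu$ has support in $\{|w|<1\}$ in the chart at
$x_\nu$, and the sets $\{|w|<2\}$ in these charts have bounded overlap. One can take a
maximal $\sigma^{-1/2}/4$-separated set of points. Apply Proposition~\ref{div} in the
chart at $x_\nu$ to each coefficient of $\chi_\nu\phi$, and let $D\phi$ be the sum of the
resulting forms. Then $aD\phi=\phi$, and
$$
|D\phi|_k(x)\le C_k\sup\{|\phi|_{k+M_1}(y);\ \dist(x,y)\le4\sigma^{-1/2}\}.\qedhere
$$
\end{proof}

\section{Global solutions}\label{glob}

We prove Theorem~\ref{crit} for a compact subset $\Hk$ of any Quot scheme $Q$, with
$H^j(\Pk^N,\F(s))$ in place of $H^j(X,L^s)$. Let $s\ge s_0$ and $\sigma=\max(s,1)$.

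Given $\J\in Q$, let $V_0=\C^r$ and $\J_0=\J$, and define successively
$$
V_j=H^0(\J_{j-1}(m_j)),\qquad
\J_j=\ker\big(V_j\otimes\Ok\to\J_{j-1}(m_j)\big),\qquad 1\le j\le N+1.
$$
Here $m_j$ is the number $m$ for the Quot scheme that contains $\J_{j-1}$. By induction,
these Quot schemes and the numbers $m_j$ and $\dim V_j$ depend only on $Q$. With
$E_j=V_j\otimes\Ok(s-m_1-\dots-m_j)$, the evaluation maps form an exact sequence
\begin{equation}\label{resol}
E_{N+1}\xrightarrow{a_{N+1}}\cdots\xrightarrow{a_2}E_1\xrightarrow{a_1}E_0\to\F(s)\to0.
\end{equation}
Give $V_0$ its standard norm and the other $V_j$ the norms \eqref{sample}. For some $A$
that depends only on $Q$ and $s_0$, Propositions~\ref{kop} and~\ref{scdiv} apply to all
the bundles in \eqref{resol}. By flatness of $\E$, a smooth $E_j$-valued form, $j\ge1$,
is in $\J_j\E$ if and only if it is annihilated by $a_j$.

For $j\ge1$, $V_{j+1}$ is the kernel of the multiplication map
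$V_j\otimes S_{m_{j+1}}\to V_{j-1}\otimes S_{m_j+m_{j+1}}$, and it has constant
dimension. It follows that $V_j$, as a subspace of the fixed space
$\C^r\otimes S_{m_1}\otimes\dots\otimes S_{m_j}$, depends continuously on $\J$, and so
does $a_j$. When $\sigma$ is bounded, our norms on $V_j$ are uniformly equivalent to the
norm of this fixed space.

Let $G_j=H^N(\Pk^N,E_j)$, let $r_j$ be the rank of $a_j\colon G_j\to G_{j-1}$, and let
$r_0=0$. The functions $r_j$ are lower semicontinuous on $Q$.

\begin{lma}\label{rank}
For $1\le q\le N$, the homology of $G_\bullet$ at $G_{N-q}$ is isomorphic to
$H^q(\F(s))$, and $\chi_q+r_{N-q+1}$ is constant on $Q$. The homology at $G_N$ is
isomorphic to a subspace of $H^1(\J(s))$.
\end{lma}

\begin{proof}
Let $\F_j=\operatorname{coker}a_{j+1}$, so that $\F_0=\F(s)$ and $\F_1\simeq\J(s)$. Since
$H^N$ is right exact, $H^N(\F_j)=G_j/a_{j+1}G_{j+1}$. This gives the homology at $G_0$.
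Now consider the sequences $0\to\F_j\to E_{j-1}\to\F_{j-1}\to0$. For $j\ge1$ the homology
at $G_j$ is the kernel of $H^N(\F_j)\to G_{j-1}$. If $N=1$, this proves the last
statement. If $N\ge2$, we use that $H^n(E_j)=0$ for $0<n<N$. It follows that the kernel
is
$$
H^{N-1}(\F_{j-1})\simeq H^{N-2}(\F_{j-2})\simeq\cdots,
$$
where the chain ends with $H^{N-j}(\F_0)$ if $j<N$ and with $H^1(\F_1)$ if $j=N$. In
particular, $\dim H^{N-j}(\F(s))=\dim G_j-r_j-r_{j+1}$ for $j<N$. Taking the alternating
sum over $0\le j\le N-q$, we find that $\chi_q+r_{N-q+1}$ is constant.
\end{proof}

Fix $q$ with $1\le q\le N$ and let $p=N-q$. By a \emph{chain} we mean smooth $E_j$-valued
$(0,q+j)$-forms $\phi_j$, $0\le j\le p$, such that $\dbar\phi_{j-1}=a_j\phi_j$ for
$j\ge1$. The last form has a class $[\phi_p]\in G_p$.

\begin{lma}\label{chain}
The first form $\phi_0$ in a chain is exact modulo $\J$ if and only if
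$[\phi_p]=a_{p+1}[u_{p+1}]$ for some smooth $E_{p+1}$-valued $(0,N)$-form $u_{p+1}$. In
that case the forms
\begin{equation}\label{desc}
u_j=K(\phi_j-a_{j+1}u_{j+1}),\qquad j=p,p-1,\dots,0,
\end{equation}
satisfy $\dbar u_j=\phi_j-a_{j+1}u_{j+1}$, so that $\dbar u_0\equiv\phi_0$.
\end{lma}

\begin{proof}
If $\phi_j=\dbar v_j+a_{j+1}v_{j+1}$ and $j<p$, then
$a_{j+1}(\phi_{j+1}-\dbar v_{j+1})=0$, so $\phi_{j+1}$ has a representation of the same
kind. Thus the condition is necessary.

Conversely, the condition says that $\phi_p-a_{p+1}u_{p+1}$ is exact, so the equation for
$u_p$ follows from Proposition~\ref{kop}. If it holds for $u_{j+1}$, then
$$
\dbar(\phi_j-a_{j+1}u_{j+1})=a_{j+1}a_{j+2}u_{j+2}=0.
$$
Since $0<q+j<N$, this closed form is exact, and the equation holds for $u_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
(i) For $\phi$ with $\dbar\phi\equiv0$, let $\phi_0=\phi$ and
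$\phi_j=D\dbar\phi_{j-1}$. This makes sense at each step since
$a_j\dbar\phi_j=\dbar\dbar\phi_{j-1}=0$. We obtain a chain, and $\phi\mapsto\phi_j$ has
order $j$.

For an $E_p$-valued $(0,N)$-form $\psi$, apply the Moore--Penrose inverse of
$a_{p+1}\colon G_{p+1}\to G_p$ to $[\psi]$, and let $\Pi\psi$ be the harmonic
representative of the result. Here we use the fixed norms on the $V_j$. Thus $\Pi$ is an
integral operator of finite rank. It vanishes for all but finitely many $s\ge s_0$, since
$G_p=0$ for large $s$. For each remaining $s$ that satisfies the hypothesis, $r_{p+1}$ is
locally constant on $\Hk$ by Lemma~\ref{rank}. The Moore--Penrose inverse is then
continuous, hence bounded, on $\Hk$. As $\sigma$ is bounded in these cases, $\Pi$ has
order $0$, with $M=0$ and $c=1/4$.

Let $u_{p+1}=\Pi\phi_p$, define $u_j$ by \eqref{desc}, and let $\K\phi=u_0$. That is,
\begin{equation}\label{formula}
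\K=\sum_{j=0}^{p}(-Ka)^jK(D\dbar)^j+(-Ka)^{p+1}\Pi(D\dbar)^p.
\end{equation}
Since $Ka$ has order $-1$ and $D\dbar$ has order $1$, each term has order $-1$. This is
\eqref{est}, and the constants have the stated dependence. If $\phi$ is exact modulo
$\J$, then $[\phi_p]$ is in the image of $a_{p+1}$ by Lemma~\ref{chain}. Hence
$a_{p+1}[\Pi\phi_p]=[\phi_p]$, and the same lemma gives $\dbar\K\phi\equiv\phi$.

\smallskip
(ii) By Lemma~\ref{rank} and semicontinuity there is a sequence $\J^\nu\to\J^\infty$ in
$\Hk$ with $r_{p+1}(\J^\nu)>r_{p+1}(\J^\infty)$. All the spaces $G_p^\nu$ lie in one
Hermitian space. Choose unit vectors $g^\nu$ in the image of $a_{p+1}^\nu$ that are
orthogonal to the image of $a_{p+1}^\infty$. We may assume that $g^\nu\to g^\infty$. Then
$g^\infty\in G_p^\infty$ is not in the image of $a_{p+1}^\infty$. If $p\ge1$, we have
$a^\nu_pg^\nu=0$ for all $\nu\le\infty$.

Let $\phi_p^\nu$ be the harmonic representative of $g^\nu$, and let
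$\phi^\nu_{j-1}=K(a_j^\nu\phi_j^\nu)$ for $j=p,\dots,1$. The form $a^\nu_p\phi^\nu_p$ is
exact since its class vanishes. For $j<p$ the form $a^\nu_j\phi^\nu_j$ is, by induction,
closed of degree less than $N$, and hence exact. We thus get chains, and
$\phi^\nu_0\to\phi_0^\infty$ in $C^\infty$. By Lemma~\ref{chain}, $\phi_0^\nu$ is exact
modulo $\J^\nu$ for finite $\nu$ but not for $\nu=\infty$.

Suppose that there were solutions $u^\nu$, bounded in $C^\infty$. By
Proposition~\ref{scdiv}, $\phi_0^\nu-\dbar u^\nu=a_1^\nu\eta^\nu$ with $\eta^\nu$ bounded
in $C^\infty$. Passing to convergent subsequences we get
$\phi_0^\infty=\dbar u+a_1^\infty\eta$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{crit}(i) with $s_0=-N$, first to $\Hk=\{X\}$ and then, for
$s\ge\reg P-1-q$, to the whole Hilbert scheme. In both cases \eqref{van} shows that
$\chi_q=0$ on $\Hk$ and that all forms in $\Z^q(X,s)$ are exact modulo $\J_X$.
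\end{proof}

\begin{cor}\label{ext}
If $s\ge\reg X-1$, there is a linear operator
$\Pc\colon\Z^0(X,s)\to H^0(\Pk^N,\Ok(s))$ such that $\Pc\phi\equiv\phi$ and
$$
|\Pc\phi(x)|\le C\sup_ye^{-c\sigma\dist(x,y)^2}|\phi|_M(y).
$$
The constants are independent of $s$, and for $s\ge\reg P-1$ they depend only on $N$ and
$P$.
\end{cor}

\begin{proof}
Take $\Hk$ as in the preceding proof, and carry out the construction with $q=0$ and
$p=N$. Since $H^1(\J_X(s))=0$ on $\Hk$, the complex $G_\bullet$ is exact at $G_N$. Thus
$r_N+r_{N+1}$ is constant on $\Hk$, and by semicontinuity $r_{N+1}$ is locally constant.
Moreover, $[\phi_N]$ is in the image of $a_{N+1}$, because $a_N\phi_N$ is exact. So
\eqref{desc} works down to $j=1$, and $\phi\mapsto u_1$ has order $0$. The section
$\Pc\phi=\phi-a_1u_1$ is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Athm}]
We may assume that $q\le N$. In this proof we use the notation of \cite{A}. Thus $a$ is
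the differential of a graded free resolution of the homogeneous coordinate ring, $R$ is
its residue current, and $\omega$ is the structure form. Let $H$ be the Hefer morphism in
\cite[Section~7]{A}, which has a certain twist $\rho$ and is polynomial in $z$. Let
$\nu=s+N-\rho$, and let $g=\alpha^\nu$ if $\nu\ge0$ and $g=\beta^{-\nu}$ otherwise. By
\cite[Theorem~5.3 and Section~6]{A}, which do not require irreducibility, the operators
$$
\K_0\phi=\int_\zeta(H^0R\wedge g\wedge B)_N\wedge\phi,\qquad
\Pc_0\phi=\int_\zeta(H^0R\wedge g)_N\wedge\phi
$$
map $\A^q(X,L^s)$ into $\A^{q-1}(X,L^s)$ and $\E^{0,q}(\Pk^N,\Ok(s))$, respectively, and
\begin{equation}\label{And}
\phi=\dbar\K_0\phi+i^*\Pc_0\phi\qquad\text{if }\dbar\phi=0.
\end{equation}

We claim that $\Pc_0\phi\in\Z^q(X,s)$ if $\dbar\phi=0$. The sheaves $\A_X^q$ are
contained in the domain of the strong operator $\dbar_X$, see \cite{AS,AL}, and for
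closed $\phi$ this means that $(a-\dbar)(R\wedge\phi)=0$. Recall that
$\nabla_\eta=\delta_\eta-\dbar$, where $\delta_\eta$ lowers the degree in $d\zeta$. We have
$\nabla_\eta g=0$ and $\nabla_\eta H^0=H^0a-a_1(z)H^1$, and therefore
$$
\nabla_\eta(H^0R\wedge g\wedge\phi)=-a_1(z)H^1R\wedge g\wedge\phi.
$$
Take the component of degree $N$ in $d\zeta$ and integrate over $\zeta$. It follows that
$\dbar\Pc_0\phi$ is $a_1(z)$ times a smooth form, which proves the claim.

In homogeneous coordinates, $\Pc_0\phi$ is a form with polynomial coefficients of bounded
degree in $z,\bar z$, divided by a fixed power of $|z|^2$. So the range $W$ of $\Pc_0$ is
finite-dimensional. Let $\pi$ be a linear projection of $W$ onto $W\cap\Z^q(X,s)$, let
$\K$ be the operator in Theorem~\ref{crit} for $\Hk=\{X\}$ and $s_0=s$, and put
$$
\K_X=\K_0+i^*\K\pi\Pc_0.
$$
Each functional on $W$ is a combination of point evaluations of coefficients. Hence the
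second term is a finite sum $\sum\psi_j\int_X\xi_j\wedge\omega\wedge\phi$ with $\psi_j$
and $\xi_j$ smooth, and so $\K_X$ is an intrinsic integral operator.

Finally, $i^*\colon\E^{0,*}\otimes\Ok_X\to\A_X^*$ is a morphism of fine resolutions of
$\Ok_X$, so it induces an isomorphism on cohomology. If $\phi$ is exact, it thus follows
from \eqref{And} that $\Pc_0\phi$ is exact modulo $\J_X$. Consequently
$\dbar\K_X\phi=\dbar\K_0\phi+i^*\Pc_0\phi=\phi$.
\end{proof}

\section{Examples}\label{exsec}

We work in the affine coordinates $w$ and trivialize $\Ok(s)$ by $z_0^s$. Let $\chi\ge0$
be a test function in the unit ball that is $1$ near $0$, and let
$\chi_\delta(w)=\chi(w/\delta)$.

\begin{ex}[The factor $\sigma^{-1/2}$]
Let $1\le q\le n=\dim X$. We may assume that $X_{red}$ is an $n$-dimensional manifold $Y$
near $0$. Take test forms $v$ and $\xi$ in $\C^N$, of bidegrees $(0,q-1)$ and $(n,n-q)$,
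such that $\dbar v\wedge\xi$ has non-zero integral over the tangent plane of $Y$ at $0$.
Let $\delta=s^{-1/2}$, and let $v_\delta,\xi_\delta$ be the pull-backs under
$w\mapsto w/\delta$. Then $\phi=\delta^q\dbar v_\delta$ has $|\phi|_M=O(1)$ for each $M$.
If $\dbar u\equiv\phi$ and $s$ is large,
$$
c\delta^q\le\Big|\int_Y\phi\wedge\xi_\delta\Big|
=\Big|\int_Yu\wedge\dbar\xi_\delta\Big|\le C\delta^{q-1}\sup|u|.
$$
Thus $\sup|u|\ge c's^{-1/2}$.
\end{ex}

\begin{ex}[The number $M$]
Let $X\subset\Pk^2$ consist of the $d\ge3$ lines $w_2=\zeta^jw_1$, $\zeta=e^{2\pi i/d}$,
and fix $s\ge d-2$. Let $v=\theta w_1^{d-2}$, where $\theta$ is a smooth function of
$[w_1:w_2]$ that is $1$ near the line with $j=0$ and $0$ near the other lines. Then
$\phi=-v\dbar\chi_\delta$ is in $\Z^1(X,s)$, its $C^M$-norm is $O(\delta^{d-3-M})$, and
$\phi\equiv\dbar((1-\chi_\delta)v)$ in $\C^2$. The functional
$$
\lambda(u)=\sum_{j=0}^{d-1}\frac{\zeta^j}{2\pi i}\int_{|t|=1}u(t,\zeta^jt)\,t^{1-d}\,dt
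$$
vanishes on entire functions. Any solution $u$ differs on $X\cap\C^2$ from
$(1-\chi_\delta)v$ by an entire function, so $\lambda(u)=1$. Letting $\delta\to0$ we see
that \eqref{est} forces $M\ge d-3$.

For plane curves of degree $d$ our proof gives the right order of growth. The sheaf $\G$
in the proof of Lemma~\ref{dev} is then locally free of rank $d$, so $\kappa=d$ will do.
Since $m=d$ and $E_2=0$, we get $M=M_1+1=5d+3$.
\end{ex}

\begin{ex}[The range of uniformity]
Twisted cubics have regularity $2$, and they degenerate to a nodal plane cubic with an
embedded point, \cite[III.9.8.4]{Ha}. In this family $\dim H^1(X,\Ok_X)$ jumps from $0$ to
$1$. By Theorem~\ref{crit}(ii), for $q=1$ and $s=\reg X-1-q=0$ the constants $C_k$ in
Theorem~\ref{main} cannot all be bounded in terms of $P$ and $\reg X$.
\end{ex}

\subsection{Forms with closed pull-back}

\begin{ex}\label{fermat}
Let $X_\epsilon\subset\Pk^2$ be the smooth quintic $w_1^5+w_2^5=\epsilon^5$,
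$\epsilon>0$. Let $\omega=dw_1/w_2^4=-dw_2/w_1^4$, which is holomorphic on $X_\epsilon$,
and let $\gamma=w_2dw_1-w_1dw_2$. On $X_\epsilon$ we have $\gamma=\epsilon^5\omega$. Suppose
that $\dbar u=\bar\gamma$ on the part of $X_\epsilon$ in the unit ball. By homogeneity and
Stokes' theorem, for small $\epsilon$,
\begin{equation}\label{blow}
\frac c\epsilon\le\epsilon^5\Big|\int_{X_\epsilon}\chi\,\omega\wedge\bar\omega\Big|
=\Big|\int_{X_\epsilon}u\,\dbar\chi\wedge\omega\Big|\le C\sup|u|.
\end{equation}
The last inequality holds since $\omega$ and the area of $X_\epsilon$ stay bounded on the
support of $\dbar\chi$. Thus, if $\phi$ is a fixed smooth form on $\Pk^2$ that equals
$\bar\gamma$ in the unit ball, all solutions to $\dbar u=i^*\phi$ on $X_\epsilon$ blow up
as $\epsilon\to0$, whatever $s$ is.
\end{ex}

\begin{ex}
Let $X\subset\Pk^3$ be the surface $w_1^5+w_2^5=w_3^{5n}$, $n\ge2$, and fix $M$. We claim
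that for large $s$ there is a smooth $\Ok(s)$-valued $(0,1)$-form $\phi\ne0$ on $\Pk^3$
such that $i^*\phi$ is $\dbar$-exact and every solution $u$ on $X_{reg}$ satisfies
$$
\sup|u|\ge c\,s^{n/2-1}\sup|\phi|_M.
$$
We keep the notation from Example~\ref{fermat}. Since $H^1(X_1,L^3)=0$, the form
$z_0^3\bar\omega$ is exact on $X_1$. Extending a solution smoothly to $\Pk^2$, we get a
smooth function $v$ in $\C^2$, each derivative of which has polynomial growth, such that
$\dbar v=\bar\gamma$ on $X_1$. The map $F=(w_1/w_3^n,w_2/w_3^n)$ takes
$X\cap\{w_3\ne0\}$ to $X_1$, and $F^*\gamma=w_3^{-2n}\gamma$. Let
$$
\psi=w_3^e\,\bar w_3^{-2n}\bar\gamma,\qquad U=w_3^e\,v\circ F,
$$
so that $\dbar U=\psi$ on $X\cap\{w_3\ne0\}$. Fix $e$ so large that the derivatives of
order $\le M$ of $\psi$ and $U$ are $O(|w_3|^{M+2}(1+|w|)^C)$.

Let $\delta=s^{-1/2}$. The coefficients of $\psi$ are homogeneous of degree $e-2n+1$, so
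for large $s$,
$$
|\psi|_M\le C\delta^{e-2n+1}(1+|w|/\delta)^C(1+|w|^2)^{-s/2}\le C'\delta^{e-2n+1}.
$$
Let $\theta=(1-\chi(0,0,w_3/\epsilon))\chi(\epsilon w)$ and
$\phi=\theta\psi+U\dbar\theta$. This form is smooth on $\Pk^3$, and
$i^*\phi=\dbar(\theta U)$. For fixed large $s$ we have $\sup|\phi-\psi|_M\to0$ as
$\epsilon\to0$. Take $\epsilon$ so small that $\sup|\phi|_M\le2C'\delta^{e-2n+1}$ and
$\phi=\psi$ near the set where $w_3=\delta$ and $|w|\le2\delta$. After dilation by
$1/\delta$, the slice $w_3=\delta$ of $X$ is the curve $X_{\delta^{n-1}}$, and $\phi$
becomes $\delta^{e-2n+2}\bar\gamma$ in the unit ball. By \eqref{blow},
$\sup|u|\ge c\delta^{e-3n+3}$, and the claim follows.
\end{ex}

\subsection{Negative curvature}

\begin{ex}
The estimate \eqref{est} with $\sigma=|s|$ can fail as $s\to-\infty$, even for exact
forms on a fixed curve. Let $X\subset\Pk^3$ be the closure of
$t\mapsto(t^4,t^5,t^{11})$. Its ideal contains $w_1w_3-w_2^3$, $w_2w_3-w_1^4$ and
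$w_3^2-w_1^3w_2^2$. All functions in the ideal vanish to second order at $0$, since
$4,5,11$ are minimal generators of their semigroup. Let $\delta=|s|^{-1/2}$,
$v=\chi_\delta w_3/\delta$, and
$$
\phi=\frac{\bar w_1w_2^3+\bar w_2w_1^4+\bar w_3w_1^3w_2^2}{\delta|w|^2}\,
\dbar\chi_\delta.
$$
Then $\phi\equiv\dbar v$, and $|\phi|_M=O(1)$ for each $M$. Since $H^0(X,L^s)=0$, every
solution $u$ satisfies $u\equiv v$. Thus $\partial u/\partial w_3=1/\delta$ at $0$, and
$|u|_1(0)$ is bounded from below.
\end{ex}

\begin{thebibliography}{99}

\bibitem{A} {\sc M.\ Andersson}: {\it Global Koppelman formulas on (singular) projective
varieties}, arXiv:1703.09091.

\bibitem{AL} {\sc M.\ Andersson \& R.\ L\"ark\"ang}: {\it The $\dbar$-equation on a
non-reduced analytic space}, arXiv:1703.01861.

\bibitem{AL2} {\sc M.\ Andersson \& R.\ L\"ark\"ang}: {\it Norm estimates for the
$\dbar$-equation on a non-reduced space}, J.\ Geom.\ Anal.\ {\bf 33} (2023),
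arXiv:2209.05906.

\bibitem{AS} {\sc M.\ Andersson \& H.\ Samuelsson}: {\it A Dolbeault--Grothendieck lemma
on complex spaces via Koppelman formulas}, Invent.\ Math.\ {\bf 190} (2012), 261--297.

\bibitem{AW} {\sc M.\ Andersson \& E.\ Wulcan}: {\it Residue currents with prescribed
annihilator ideals}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ {\bf 40} (2007), 985--1007.

\bibitem{BS} {\sc E.\ Bierstone \& G.\ W.\ Schwarz}: {\it Continuous linear division and
extension of $C^\infty$ functions}, Duke Math.\ J.\ {\bf 50} (1983), 233--271.

\bibitem{DFT} {\sc L.\ Ding, X.\ Fang \& X.\ Tang}: {\it The homogeneous Arveson--Douglas
theorem}, arXiv:2611.41335.

\bibitem{F} {\sc S.\ Finski}: {\it Semiclassical Ohsawa--Takegoshi extension theorem and
asymptotics of the orthogonal Bergman kernel}, arXiv:2109.06851.

\bibitem{G} {\sc E.\ G\"otmark}: {\it Weighted integral formulas on manifolds},
Ark.\ Mat.\ {\bf 46} (2008), 43--68.

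\bibitem{Go} {\sc G.\ Gotzmann}: {\it Eine Bedingung f\"ur die Flachheit und das
Hilbertpolynom eines graduierten Ringes}, Math.\ Z.\ {\bf 158} (1978), 61--70.

\bibitem{Ha} {\sc R.\ Hartshorne}: {\it Algebraic geometry}, Springer, 1977.

\bibitem{HP} {\sc G.\ Henkin \& P.\ Polyakov}: {\it Explicit Hodge-type decomposition on
projective complete intersections}, arXiv:1405.7411.

\bibitem{Ho} {\sc L.\ H\"ormander}: {\it Generators for some rings of analytic functions},
Bull.\ Amer.\ Math.\ Soc.\ {\bf 73} (1967), 943--949.

\bibitem{Mal} {\sc B.\ Malgrange}: {\it Ideals of differentiable functions}, Oxford
University Press, 1966.

\bibitem{Mat} {\sc H.\ Matsumura}: {\it Commutative ring theory}, Cambridge University
Press, 1986.

\bibitem{N} {\sc N.\ Nitsure}: {\it Construction of Hilbert and Quot schemes}, in
Fundamental algebraic geometry, Math.\ Surveys Monogr.\ {\bf 123}, Amer.\ Math.\ Soc.,
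2005.

\bibitem{R} {\sc H.\ Randriambololona}: {\it M\'etriques de sous-quotient et th\'eor\`eme
de Hilbert--Samuel arithm\'etique pour les faisceaux coh\'erents}, J.\ Reine Angew.\
Math.\ {\bf 590} (2006), 67--88.

\bibitem{RG} {\sc M.\ Raynaud \& L.\ Gruson}: {\it Crit\`eres de platitude et de
projectivit\'e}, Invent.\ Math.\ {\bf 13} (1971), 1--89.

\end{thebibliography}

\end{document}
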